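\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Fr}{\operatorname{Fr}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A nonlinear Babylonian tower theorem]{An effective nonlinear Babylonian tower theorem for Grassmannians in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

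\section{Introduction}

By the theorem of Barth, Van de Ven, Tyurin and Sato \cite{BV}, \cite{T}, \cite{Sa}, a vector bundle which extends along an infinite tower of linearly embedded projective spaces is a sum of line bundles. Linear towers of Grassmannians are treated in \cite{Sa2}, \cite{DP}, \cite{PT1}. The direct limit of a chain of embeddings of Grassmannians of growing dimension is a \emph{twisted ind-Grassmannian} if infinitely many of the embeddings have degree at least 2. Over $\mathbb C$, Donin and Penkov \cite{DP} proved that all vector bundles are trivial on twisted projective ind-spaces and on some special twisted ind-Grassmannians. The main theorem of Penkov and Tikhomirov in \cite{PT1} is that rank 2 bundles are trivial on every complex twisted ind-Grassmannian.

In this paper we prove inequalities which hold on a single Grassmannian, for bundles of any rank, for morphisms of any degree, and over an algebraically closed field $K$ of any characteristic. We then deduce results on direct limits from them.

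Let $S$ and $Q$ be the tautological subbundle and quotient bundle on $G(k;n)$. We say that a bundle is \emph{of tautological type} if it has a filtration by subbundles whose quotients are all associated with $S$ through representations of $GL(k)$, or are all associated with $Q$ through representations of $GL(n-k)$. On a projective space we allow only sums of line bundles. For a bundle $F$ on $\PP^2$ with generic splitting type $(b_1,\dots,b_r)$, put
\[
\delta(F)=c_2(F)-\sum_{i<j}b_ib_j .
\]
This integer is nonnegative, and it vanishes exactly when $F$ splits.

\begin{theorem}\label{A}
Let $E$ be a rank $r$ bundle on $G(k;n)$ which is not of tautological type, and let $f:\PP^2\to G(k;n)$ be a nonconstant morphism.
\begin{itemize}
\item[(i)] If all summands of $f^*(S^\vee\oplus Q)$ on a general line have degree at least $t\ge1$, then
\[
\delta(f^*E)\ \ge\ \frac{t(t+1)}2\left\lceil\frac{n-1}{2r}\right\rceil .
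\]
For every $t$ there are examples in which equality holds.
\item[(ii)] If $f(\PP^2)$ lies in no proper sub-Grassmannian, then
\[
n\le 2r(r+1)^2\,\delta(f^*E)+2 .
\]
\end{itemize}
\end{theorem}

The method also applies to products of Grassmannians, for which tautological type is defined in Section 2. In the next theorem there is no condition on the embeddings or on the number of factors.

\begin{theorem}\label{B}
Let $X_1\subset X_2\subset\dots$ be closed embeddings of products of Grassmannians such that the least dimension of a factor of $X_m$ tends to infinity. Let $\EE$ be a vector bundle on $\XX=\varinjlim X_m$. For every $m$ and all $s\gg m$ there is a product of sub-Grassmannians $X'\subset X_s$ which contains $X_m$ and on which $\EE$ is of tautological type.
\end{theorem}

From this we determine all bundles on twisted ind-Grassmannians in every characteristic (Theorem \ref{C}). In rank 2 we obtain the following (Theorem \ref{D}). If $\operatorname{char}K\ne2$, the theorem of \cite{PT1} holds on every $\XX$ as above with $\Pic\XX=0$. If $\operatorname{char}K=2$, it fails already for twisted ind-Grassmannians, and we list all exceptions on them.

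It was conjectured in \cite{PT1}, and is stated as a theorem in \cite{PT2}, that bundles of every rank on a complex twisted ind-Grassmannian are trivial. This statement needs a correction, and we do not use it. Indeed, for $k\ge2$ consider the embedding of degree $k+1$
\begin{equation}\label{example}
G(k;V)\to G(k;V\otimes\Lambda^kV),\qquad U\mapsto U\otimes\Lambda^kU .
\end{equation}
It pulls $S$ back to $S(-1)$. Hence the bundles $\End S$ form a nontrivial bundle on the ind-Grassmannian obtained by iterating \eqref{example}.

We briefly indicate the related work. The invariant $\delta$ goes back to Elencwajg and Forster \cite{EF}, see also \cite{BR}. For linear towers of projective spaces, effective results in any characteristic, with bounds in terms of cohomology, are due to Coand\u a and Trautmann \cite{CT}, \cite{C}. Our Proposition \ref{local} is a numerical relative of Flenner's local Babylonian theorem \cite{Fl}. Splitting criteria by restriction to subvarieties of Grassmannians are given in \cite{Ha}. The use of maps from $\PP^1\times\PP^1$, and of maps on which $S$ splits, comes from \cite{DP}. The problem of treating more general nonlinear ind-varieties is raised in \cite{PT3}. We do not treat flag varieties or isotropic Grassmannians, and we do not claim that the dependence on $n$ and $r$ in Theorem \ref{A} is optimal.

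\section{Notation and Conventions}

Vector bundles have finite rank. A bundle on $\varinjlim X_m$ is a system of bundles $E_m$ on $X_m$ with isomorphisms $E_{m+1}|_{X_m}\simeq E_m$. An \emph{exhaustion} of $\varinjlim X_m$ is a chain of closed subvarieties cofinal with the chain $(X_m)$.

A \emph{presentation} of a Grassmannian of dimension at least 2 is a description of it as $G(k;V)$ with $l:=n-k\ge2$, where $n=\dim V$. For a projective space this forces $k=1$. Any other Grassmannian also has the \emph{dual} presentation $G(l;V^\vee)$, in which $S^\vee$ and $Q$ are interchanged. A \emph{sub-Grassmannian} consists of all $k$-dimensional subspaces lying between two fixed subspaces of $V$.

Let $X=\prod_\nu G(k_\nu;V_\nu)$, with a presentation chosen for each factor. Put
\[
A=\prod_\nu\Hom(K^{k_\nu},V_\nu),\qquad H=\prod_\nu GL(k_\nu).
\]
The set $A^\circ$ of tuples of injective maps is a principal $H$-bundle $\pi:A^\circ\to X$. We write $W(S)$ for the vector bundle associated with an $H$-module $W$. The components of $A\smallsetminus A^\circ$ have codimensions $l_\nu+1\ge3$. Thus for a bundle $E$ on $X$,
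\[
M(E):=H^0(A^\circ,\pi^*E)
\]
is a finitely generated reflexive $H$-equivariant $K[A]$-module. It is graded by the characters of the diagonal torus of $H$, and in particular by total degree. The locus where it is not locally free is an $H$-stable closed subset of $A\smallsetminus A^\circ$. This locus contains $0$ unless $M(E)$ is free.

We say that $E$ is \emph{of tautological type} if $M(E)$ is free for some choice of presentations. In that case, filtering $M(E)$ by the degrees $d_1<d_2<\dots$ of its generators gives the \emph{canonical filtration} of $E$ by subbundles. Its quotients have the form $W_i(S)$. If $f:\PP^2\to X$ satisfies $f^*S_\nu\simeq\OO(-1)^{k_\nu}$ for all $\nu$, then $f^*W_i(S)$ is a sum of copies of $\OO(-d_i)$. Conversely, if $E$ has a filtration with quotients $W_i(S)$, then $M(E)$ is free because $H^1(A^\circ,\OO)=0$. So the definition agrees with that of the Introduction.

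For a bundle on $\PP^1$ we set $u(\bigoplus\OO(b_i))=\frac12\sum b_i^2$. This function is upper semicontinuous in families. For a bundle $F$ on $\PP^2$ and a line $\ell$ put
\[
\delta_\ell(F)=u(F|_\ell)-\ch_2(F).
\]
Then $\delta(F)=\min_\ell\delta_\ell(F)$, and the minimum is attained on a general line. We use coordinates $x_0,x_1,x_2$ on $\PP^2$ and put $\AAA^2=\{x_2=1\}$.

\section{Auxiliary results}

The first lemma is known \cite{EF}, \cite{BR}. We include a proof valid over $K$.

\begin{lemma}\label{defect}
The number $\delta_\ell(F)$ is the dimension of the cokernel of $H^0_*(F)\to H^0_*(F|_\ell)$. It vanishes if and only if $F$ splits.
\end{lemma}

\begin{proof}
Let $F|_\ell=\bigoplus\OO(b_i)$ and $j\gg0$. In degrees at most $j$, the image has total dimension $\chi(F(j))$ and the target has total dimension $\sum\chi(\OO_{\PP^2}(b_i+j))$. By Riemann--Roch the difference is $\delta_\ell(F)$. If it vanishes, then $H^0_*(F)$ is free modulo the equation of $\ell$, and hence free. The converse is clear.
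\end{proof}

\begin{lemma}\label{quadric}
Let $F$ be a bundle on $\PP^1\times\PP^1$, let $\Delta$ be the diagonal, and let $C_1,C_2$ be general fibers of the two projections. Then
\[
u(F|_\Delta)-\ch_2(F)\ge u(F|_{C_1})+u(F|_{C_2}).
\]
\end{lemma}

\begin{proof}
Take $C_1,C_2$ through a general point of $\Delta$. By Grothendieck's theorem over the function field of the base, $F$ is a sum of line bundles in a Zariski neighborhood of each $C_i$. Blow up the chosen point. The strict transforms $C_1',C_2'$ are disjoint $(-1)$-curves, and contracting them gives $\PP^2$. The strict transform of $\Delta$ misses them and becomes a line $\ell$.

Near $C_i'$, replace each summand $L$ of the pullback of $F$ by $L(bC_i')$, where $b=\deg L|_{C_i'}$. This increases $\ch_2$ by $b^2/2$ and makes the degree on $C_i'$ zero. The modified bundle therefore descends to a bundle $F'$ on $\PP^2$ with
\[
F'|_\ell\simeq F|_\Delta,\qquad \ch_2(F')=\ch_2(F)+u(F|_{C_1})+u(F|_{C_2}).
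\]
The claim is the inequality $\delta_\ell(F')\ge0$.
\end{proof}

For the rest of this section $A$ is a vector space and $M$ is a finitely generated graded reflexive $K[A]$-module of rank $r$. Let $Z\subset A$ be the locus where $M$ is not locally free. It has codimension at least 3. Let $g:\AAA^2\to A$ be a morphism and $y$ an isolated point of $g^{-1}(Z)$. The cone of the natural map
\[
Lg^*M\to(g^*M)^{\vee\vee}
\]
has cohomology of finite length at $y$. We denote by $\lambda_y(g)$ the alternating sum of these lengths.

\begin{lemma}\label{semi}
We have $\lambda_y(g)\ge0$. Moreover, let $(g_b)$ be a family parametrized by a smooth connected curve $B$, with $g_0=g$ and $g_b(y)\in Z$ for all $b$. Then $\lambda_y(g)\ge\lambda_y(g_b)$ for general $b$.
\end{lemma}

\begin{proof}
Consider any family $G:\AAA^2\times B\to A$ with $g_0=g$. After replacing $B$ by an \'etale neighborhood of $0$, the set $G^{-1}(Z)$ has an open and closed part $Z'$ which is finite over $B$ and has special fiber $\{y\}$. Delete the rest of $G^{-1}(Z)$ from $\AAA^2\times B$, and put $\mathcal F=(G^*M)^{\vee\vee}$.

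The cone of $LG^*M\to\mathcal F$ is a perfect complex supported on $Z'$. Hence the Euler characteristic of its derived fibers over $B$ is constant. Since $\mathcal F$ is reflexive on a smooth threefold, $\mathcal F_0$ is torsion-free and $\mathcal F_b$ is locally free for general $b$. For such $b$ we obtain
\[
\lambda_y(g)=\operatorname{length}_y(\mathcal F_0^{\vee\vee}/\mathcal F_0)+\sum_{y'\in Z'_b}\lambda_{y'}(g_b).
\]
Take first $g_b=g+bw$ with $w\in A$ general. As $\codim Z\ge3$, a general $g_b$ misses $Z$, and so $\lambda_y(g)\ge0$. The second assertion now follows from the same formula.
\end{proof}

Suppose that the coordinates on $A$ are given nonnegative weights for which $M$ is graded. Let $\phi$ be a tuple of forms in $x_0,x_1,x_2$ whose degrees are these weights. A finite graded free resolution of $M$ pulls back to a complex $\KK_\phi$ on $\PP^2$. Its terms are sums of line bundles which do not depend on $\phi$. Let $F_\phi$ be the vector bundle $\mathcal H^0(\KK_\phi)^{\vee\vee}$. If the closed set $\phi^{-1}(Z)\subset\PP^2$ lies in $\AAA^2$, then it is finite, and in $K_0(\PP^2)$
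\begin{equation}\label{Kclass}
[F_\phi]=[\KK_\phi]+\sum_{y\in\phi^{-1}(Z)}\lambda_y(\phi)\,[\mathrm{pt}].
\end{equation}

\begin{proposition}\label{local}
If $g(y)$ lies on an irreducible component $Z_1$ of $Z$ of codimension $c$, then $r\lambda_y(g)\ge c-2$.
\end{proposition}

\begin{proof}
Let $T$ be the space of $A$-valued forms of a degree $D\ge\max(1,\deg g)$. The forms taking $y$ into $Z_1$ make up an irreducible variety which contains $g$. Let $\psi$ be a general member of it. Then $\psi(y)$ lies on no other component of $Z$. Also $\psi^{-1}(Z)=\{y\}$ in $\PP^2$, since $\codim Z\ge3$ and the values of a form at two distinct points are independent. By Lemma \ref{semi} it suffices to bound $\lambda:=\lambda_y(\psi)$.

Let $\MM$ be the sheaf on $\PP^2\times T$ obtained from $M$ by evaluation. On each affine chart of $\PP^2$ the evaluation map is smooth. Hence $\MM$ is reflexive, and its non-free locus $\mathcal Z$ is the preimage of $Z$. Replace $T$ by an affine neighborhood of $\psi$ over which $\mathcal Z$ has pure codimension $c$. The image $T_1\subset T$ of $\mathcal Z$ is closed, of codimension at least $c-2$.

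By dualizing a surjection onto $\MM^\vee$, embed $\MM$ in some $\OO(j)^{\oplus N}$ so that it is a subbundle outside $\mathcal Z$. This defines a morphism from $T\smallsetminus T_1$ to a Quot scheme of $\OO_{\PP^2}(j)^{\oplus N}$. Let $T'$ be the closure of its graph. The projection $\rho:T'\to T$ is projective and is an isomorphism outside $T_1$. By flatness, the universal subsheaf $\MM'$ on $\PP^2\times T'$ agrees with the pullback of $\MM$ outside the preimage of $\mathcal Z$.

For $\tau\in\rho^{-1}(\psi)$ it follows that $\MM'_\tau$ is a subsheaf of $F_\psi$ with quotient supported at $y$. Its Hilbert polynomial is that of $\KK_\phi$ for general $\phi$, hence that of $\KK_\psi$. By \eqref{Kclass} the quotient has length $\lambda$. Thus $\rho^{-1}(\psi)$ is a point if $\lambda=0$, and otherwise
\begin{equation}\label{quot}
\dim\rho^{-1}(\psi)\le r\lambda-1 .
\end{equation}
Here we use the dimension of the punctual Quot scheme, cf.\ \cite{EL}. The bound holds in any characteristic for the following reason. A quotient of length $\lambda$ is given by two commuting nilpotent $\lambda\times\lambda$ matrices and $r$ generating vectors, modulo a free action of $GL(\lambda)$. Such pairs of matrices depend on at most $\lambda^2-1$ parameters, since there are finitely many nilpotent orbits and every centralizer contains non-nilpotent matrices.

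Suppose that $\rho$ is not an isomorphism over any neighborhood of $\psi$. The exceptional locus of a birational morphism to a smooth variety has pure codimension one \cite[Ch.~II, \S4.4]{Sh}. So a prime divisor of $T'$ meets $\rho^{-1}(\psi)$ and is contracted into $T_1$. Therefore $\dim\rho^{-1}(\psi)\ge\max(1,c-3)$, and \eqref{quot} gives the claim.

In the remaining case we may assume that $T'=T$. The quotient by $\MM'$ is flat over $T$ and locally free over $T\smallsetminus T_1$, hence torsion-free. So $\MM'$ is reflexive and equals $\MM$. Thus $\MM$ is flat over $T$ with torsion-free fibers, and has local projective dimension at most 1. It is not free at $(y,\psi)$, whence $\lambda\ge1$. Near this point $\mathcal Z$ is defined by the maximal minors of an $i\times(i+r)$ matrix for some $i$. Consequently $c\le r+1\le r\lambda+1$.
\end{proof}

\section{The finite-dimensional case}

Let $E$ be a rank $r$ bundle on $X=\prod G(k_\nu;V_\nu)$, and let $Z\subset A$ be the non-free locus of $M(E)$. We can write uniquely
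\[
\ch_2(E)=\Lambda+\sum_\nu\mu_\nu\ch_2(S_\nu),
\]
where $\Lambda$ is a quadratic form in the classes $c_1(S_\nu^\vee)$, the $\mu_\nu$ are integers, and $\mu_\nu=0$ if $k_\nu=1$. Passing to the dual presentation of a factor changes the sign of $\mu_\nu$ and leaves $\Lambda$ unchanged. So we can always arrange that all $\mu_\nu\ge0$.

A \emph{curve} is a morphism $C:\PP^1\to X$, and a \emph{plane} is a morphism $f:\PP^2\to X$. Either is said to have \emph{type} $a=(a^\nu_i)$ if each $S_\nu^\vee$ pulls back to $\bigoplus_i\OO(a_i^\nu)$. It is then given by a tuple of matrices whose columns are forms of degrees $a_i^\nu\ge0$. Since $l_\nu\ge2$, a general such tuple defines a morphism on $\PP^1$ or on $\PP^2$. The same holds for bihomogeneous forms on $\PP^1\times\PP^1$. We write $\mathbf 1$ for the type with all entries equal to 1.

With $d_\nu=\sum_ia_i^\nu$ and $|a^\nu|^2=\sum_i(a^\nu_i)^2$, put
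\[
q(a)=\Lambda(d)+\frac12\sum_\nu\mu_\nu|a^\nu|^2,\qquad \Phi(C)=u(C^*E)-q(a)
\]
for a curve $C$ of type $a$. Thus $q(a)$ is the degree of $\ch_2(E)$ on a plane of type $a$. Let $\Phi(a)$ be the least value of $\Phi$ on curves of type $a$; it is the value on a general one. For every plane $f$ and every line $\ell$, the definitions give
\begin{equation}\label{main}
\delta_\ell(f^*E)=\Phi(f|_\ell)+\sum_\nu\mu_\nu\,\delta_\ell(f^*S_\nu).
\end{equation}
If $M(E)$ is free, then it has a basis of weight vectors. The bundle $E$ then splits with the same degrees on all curves and planes of type $a$, so $\Phi$ is identically zero.

\begin{lemma}\label{Phi}
Let $C$ be a curve of type $a$.
\begin{itemize}
\item[(i)] Let $\phi$ be a tuple of matrices of forms of degrees $a$ on $\PP^2$ which defines $C$ on $\ell=\{x_2=0\}$. Then $\Phi(C)\ge\sum_{y\in\phi^{-1}(Z)}\lambda_y(\phi)\ge0$.
\item[(ii)] For any type $b$ we have $\Phi(a+b)\ge\Phi(a)+\Phi(b)$.
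\item[(iii)] Let $b$ be obtained from $a$ by \emph{balancing} some of the $a^\nu$, that is, by replacing them with tuples of the same sum whose entries differ by at most 1. Then
\[
\Phi(b)\le\Phi(C)+\frac12\sum_\nu\mu_\nu(|a^\nu|^2-|b^\nu|^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $F_\phi|_\ell=C^*E$. Comparison with a general tuple shows that $\ch_2(\KK_\phi)=q(a)$. By \eqref{Kclass}, $\Phi(C)-\sum\lambda_y(\phi)=\delta_\ell(F_\phi)\ge0$.

(ii) Take a general map $\PP^1\times\PP^1\to X$ given by columns of bidegrees $(a_i^\nu,b_i^\nu)$. Its restriction to the diagonal is a general curve of type $a+b$. The pullback of $\ch_2(E)$ has degree $q(a+b)-q(a)-q(b)$. Now apply Lemma \ref{quadric}.

(iii) Every bundle on $\PP^1$ is a specialization of the balanced bundle of the same rank and degree. Since $H^1(C^*S_\nu^\vee)=0$, the sections defining $C$ extend to such a family. So $C$ is a specialization of curves of type $b$, and the claim follows from the semicontinuity of $u$.
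\end{proof}

\begin{proposition}\label{free}
Let $C$ be a curve of type $a$. Suppose that for each $\nu$ the tuple $a^\nu$ has at least $\min(k_\nu,r+1)$ positive entries, and that $r\Phi(C)<l_\nu-1$. Then $M(E)$ is free.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Phi}(i) with $\phi$ independent of $x_2$. The value $o\in A$ of $\phi$ at the origin of $\AAA^2$ is obtained by replacing all columns of positive degree with zero. Every component of $Z$ has codimension at least $\min l_\nu+1$. Hence $o\notin Z$ by Proposition \ref{local}. If all entries of $a$ are positive, then $o=0$ and we are done.

In general, let the positive entries of $a^\nu$ be the first $h_\nu$. Let $V'_\nu\subset V_\nu$ be a complement to the span of the constant columns. Adding this span identifies $X'=\prod G(h_\nu;V'_\nu)$ with a product of sub-Grassmannians in $X$. The restriction of $M(E)$ to
\[
o+\prod\Hom(K^{h_\nu},V'_\nu)
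\]
is equivariant for $\prod GL(h_\nu)$, hence graded. It is free near $o$, and so it is free. Therefore $M(E|_{X'})$ is free, and $\Phi$ vanishes on curves in $X'$.

If $h_\nu<k_\nu$, then $h_\nu>r$, so $SL(h_\nu)$ has no nontrivial module of dimension at most $r$. The canonical filtration of $E|_{X'}$ then shows that $\mu_\nu=0$. Choose a curve in $X'$ of multidegree $(k_\nu)$ which has type $(1,\dots,1)$ in the factors with $h_\nu=k_\nu$. Balancing the other factors in $X$ gives $\Phi(\mathbf 1)=0$. The first paragraph now applies to a general curve of type $\mathbf 1$.
\end{proof}

\begin{theorem}\label{criterion}
Choose the presentations so that all $\mu_\nu\ge0$. Let $f$ be a plane whose projections to all factors are nonconstant. Put $\delta=\delta(f^*E)$ and $N=r(r+1)^2\delta+1$. Suppose that each factor satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $l_\nu>N$, and $f^*S_\nu^\vee$ is ample on a general line;
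\item[(b)] $n_\nu>2N$, and either $\mu_\nu=0$ or $f^*S_\nu$ does not split.
\end{itemize}
Then $E$ is of tautological type.
\end{theorem}

\begin{proof}
Let $J$ be the set of factors which do not satisfy (a). Let $a$ be the type of $f$ on a general line. By \eqref{main}, $\Phi(a)+\sum_J\mu_\nu\le\delta$. By Lemma \ref{Phi}(i),(ii) there is a curve $C_0$ with $\Phi(C_0)\le\Phi(a)$ which is a line in each factor from $J$ and has type $(1,\dots,1)$ in the other factors.

Pass to the dual presentation of each factor from $J$ with $k_\nu>l_\nu$. A line has type $(1,0,\dots,0)$ in both presentations. So each such step adds $\mu_\nu$ to $\Phi(C_0)$ and replaces $\mu_\nu$ by $-\mu_\nu$. In the new presentations all $l_\nu>N$, and
\[
\Phi(C_0)+\sum_{\nu\in J}\max(\mu_\nu,0)\le\delta .
\]
Compose $C_0$ with a map $\PP^1\to\PP^1$ of degree $r+1$. This multiplies $\Phi$ by $(r+1)^2$. Then balance the factors from $J$. By Lemma \ref{Phi}(iii) we get a curve $C$ with $\Phi(C)\le(r+1)^2\delta$, whose type has at least $\min(k_\nu,r+1)$ positive entries in each factor. Proposition \ref{free} applies to $C$.
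\end{proof}

For a single Grassmannian, a tuple $\phi$ meeting $Z$ at many points gives a sharper estimate.

\begin{proposition}\label{sharp}
Let $X=G(k;V)$ and suppose that $M(E)$ is not free. If $C$ has type $a$ with all $a_i\ge t\ge1$, then
\[
\Phi(C)\ge\frac{t(t+1)}2\left\lceil\frac{2l+k-3}{2r}\right\rceil .
\]
\end{proposition}

\begin{proof}
Let $\Sigma_j\subset A$ be the set of maps whose kernel has dimension at least $j$. It is irreducible of codimension $j(l+j)$, and $\Sigma_k=\{0\}\subset Z$. Let $j\ge1$ be minimal with $\Sigma_j\subset Z$, and let $Z_1$ be a component of $Z$ containing $\Sigma_j$. We claim that
\begin{equation}\label{codim}
\codim Z_1\ge l+j .
\end{equation}

Let $i$ be the dimension of the kernel of a general point of $Z_1$, so that $1\le i\le j$. As $Z_1$ is $GL(k)$-stable, it consists of all maps whose image lies in a member of a certain closed subvariety $\Omega\subset G(k-i;V)$. Moreover $\codim Z_1=i(l+i)+\codim\Omega$. It thus suffices to show that $\codim\Omega\ge j-i$, and we may assume $i<j$.

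By the minimality of $j$, some subspace $U$ of dimension $k-j+1$ lies in no member of $\Omega$. So $\Omega$ misses the sub-Grassmannian $G(j-i-1;V/U)$. Every Schubert class of codimension at most $j-i-1$ restricts to a nonzero Schubert class on this sub-Grassmannian. Since $[\Omega]$ is a nonzero nonnegative combination of Schubert classes, \eqref{codim} follows.

Choose $\lfloor k/j\rfloor$ disjoint groups of $j$ columns in the matrix of $C$. To each group assign its own set of $t(t+1)/2$ general points of $\AAA^2$. Polynomials of degree less than $t$ take arbitrary values on such a set. By adding such polynomials, we extend the matrix of $C$ to a matrix $\phi$ on $\PP^2$ in which each group of columns vanishes at the points assigned to it. All these points are mapped to $\Sigma_j$. Lemma \ref{Phi}(i), Proposition \ref{local} and \eqref{codim} give
\[
\Phi(C)\ge\frac{t(t+1)}2\left\lfloor\frac kj\right\rfloor\left\lceil\frac{l+j-2}r\right\rceil .
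\]
It remains to note that $\lfloor k/j\rfloor(l+j-2)\ge l-2+(k+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose a presentation with $\mu\ge0$. By \eqref{main}, $\delta(f^*E)\ge\Phi(f|_\ell)$ for general $\ell$. Since $2l+k-3\ge n-1$, Proposition \ref{sharp} gives the inequality in (i).

In (ii), suppose first that $f^*S$ splits. It has no trivial summand, since such a summand would be a constant subspace of $V$. Proposition \ref{sharp} with $t=1$ then gives $n\le2r\delta(f^*E)+1$. If $f^*S$ does not split, Theorem \ref{criterion} gives $n\le2N$, as required.

We now show that equality occurs in (i). Take $n=2k$ with $k\ge2$ and $2k^2>t$. Let $E$ be the kernel of the evaluation map $S\otimes V^\vee\to\OO$. Its rank is $2k^2-1$, so the last factor in (i) equals 1. Let $f$ be a general plane of type $(t,\dots,t)$. On a general line $f^*Q$ restricts to $\OO(t)^k$, because this is an open condition which holds for the direct sum of $k$ columns $(x_0^t,x_1^t)$.

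We have $H^1_*(f^*E)=K[x_0,x_1,x_2]/I$, where $I$ is generated by $2k^2\ge t+1$ general forms of degree $t$. By Lemma \ref{defect}, $\delta(f^*E)$ is the dimension of the kernel of $x_2$ on this module of finite length. It is therefore also the dimension of the cokernel:
\[
\delta(f^*E)=\dim K[x_0,x_1]/(x_0,x_1)^t=t(t+1)/2 .
\]
In particular $\Phi\not\equiv0$. In the dual presentation the value of $\Phi$ on a line is at least $2k$, because $\mu=2k$ in the original one. So $E$ is not of tautological type.
\end{proof}

\section{The case of direct limits}

\begin{proof}[Proof of Theorem \ref{B}]
Let $r=\rk\EE$. We may assume that all factors of $X_m$ have dimension at least 2. Fix presentations of them and a plane $f$ of type $\mathbf 1$ in $X_m$. Put $\delta=\delta(f^*E_m)$ and $N=r(r+1)^2\delta+1$. Next fix $m'\ge m$ and a morphism $\PP^{N+1}\to X_{m'}$ which is a linear embedding into each factor. Let $f'$ be its restriction to a linear plane, and put $\delta'=\delta(f'^*E_{m'})$.

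Take $s\ge m'$ so large that $n_\nu>2N+r\delta'+1$ for all factors of $X_s$. Present these factors so that the numbers $\mu_\nu$ of $E_s$ are nonnegative. We construct $X'$ factor by factor, so that Theorem \ref{criterion} applies to $f:\PP^2\to X'$.

If the projection of $X_m$ to a factor is a point, we replace the factor by this point. Consider any other factor. The pullbacks of $\det S_\nu^\vee$ to $X_m$ and $X_{m'}$ are nontrivial and globally generated. Hence the projections of $f$ and $f'$ to this factor are nonconstant. There are three cases.

(i) Assume that $l_\nu\le N$. Then $S_\nu$ does not split on $\PP^{N+1}$. Otherwise the total Chern class of $Q_\nu$ there would be $\prod(1-a_ih)^{-1}$, with $h$ the hyperplane class and $a_i\ge0$ not all zero, and we would have $c_{N+1}(Q_\nu)\ne0$. By Horrocks' criterion $f'^*S_\nu$ does not split either.

By \eqref{main} and Lemma \ref{Phi}(ii), there is a line $C$ in the $\nu$-th factor, constant in the other factors, with $\Phi(C)+\mu_\nu\le\delta'$. It lies in the space $\PP^{k_\nu}$ of hyperplanes of a $(k_\nu+1)$-dimensional subspace of $V_\nu$. For a linear plane $\Pi$ with $C\subset\Pi\subset\PP^{k_\nu}$ we have $\delta_C(S_\nu|_\Pi)=1$, and so
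\[
\delta_C(E_s|_\Pi)=\Phi(C)+\mu_\nu\le\delta' .
\]
Since $r\delta'<k_\nu-1$, Proposition \ref{free} applied to $\PP^{k_\nu}$ shows that $E_s$ splits there. Hence $\Phi(C)+\mu_\nu=0$, and $\mu_\nu=0$. We keep the whole factor, which satisfies (b).

(ii) Assume that $l_\nu>N$ and $f^*S_\nu$ does not split. Again the whole factor satisfies (b).

(iii) Assume that $l_\nu>N$ and $f^*S_\nu$ splits. Put $F=S_\nu^\vee|_{X_m}$. It splits on a plane of type $\mathbf 1$ in $X_m$, so $M(F)$ is free by \eqref{main} and Proposition \ref{free}. If $f^*F$ has no trivial summand, the whole factor satisfies (a).

Otherwise the trivial summands of $f^*F$ make up the pullback of the last quotient $F''$ of the canonical filtration of $F$. The bundle $F''$ is globally generated and has degree zero on $f$. So its determinant is trivial, and $F''$ itself is trivial. Its dual is then a constant subspace $U\subset V_\nu$ contained in all fibers of $S_\nu|_{X_m}$. Replace the factor by the sub-Grassmannian of subspaces containing $U$. This preserves $l_\nu$ and the condition $\mu_\nu\ge0$. As $f^*(S_\nu/U)^\vee$ is ample, (a) holds.

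By Theorem \ref{criterion}, $\EE$ is of tautological type on the resulting product $X'$.
\end{proof}

\section{The twisted case}

On a presented Grassmannian $G(k;V)$ consider the principal $PGL(k)$-bundle $P=A^\circ/\mathbb G_m$, the frame bundle of $\PP(S)$. All regular functions on $P$ are constant. Hence the functor $W\mapsto W(S)$ on $PGL(k)$-modules is fully faithful.

We say that an ind-Grassmannian has \emph{level} $k\ge2$ if it has an exhaustion by Grassmannians $G(k;n_i)$ in which every embedding pulls $S$ back to a twist of $S$ or of $S^\vee$ by a line bundle. Equivalently, every embedding pulls $P$ back to $P$, up to an automorphism of $PGL(k)$. After adjusting the actions by these automorphisms, the bundles $P$ form a principal $PGL(k)$-bundle $\mathbf P$ on the ind-Grassmannian. By \eqref{example}, twisted ind-Grassmannians of every level exist.

\begin{lemma}\label{chain}
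Let $Y_i=G(k_i;n_i)$ be a chain of presented Grassmannians. Suppose that a rank $r$ bundle on it restricts to $W_i(S)$ on $Y_i$, where $W_i$ is a nontrivial $PGL(k_i)$-module. Then $k_i\le r$. For $i\gg0$ the number $k_i$ is constant, and $Y_i\to Y_{i+1}$ pulls $P$ back to $P$ up to an automorphism of the group.
\end{lemma}

\begin{proof}
The kernel of the action on $W_i$ is a finite group scheme, so $k_i\le r$. Put $k'=k_{i+1}$, and let $F$ be the restriction to $Y_i$ of the tautological bundle of $Y_{i+1}$. The sum of the squares of the weights of $W_{i+1}$ is a nonzero Weyl-invariant quadratic form. It is thus a positive multiple of
\[
\sum_{j=1}^{k'}z_j^2-\frac1{k'}\Big(\sum_{j=1}^{k'}z_j\Big)^2 .
\]
Let $f$ be a plane of type $\mathbf 1$ in $Y_i$. Then $W_{i+1}(f^*F)\simeq f^*W_i(S)$ is trivial. So the form vanishes both on the splitting type of $f^*F$ on a line and on the Chern roots of $f^*F$. Hence the splitting type is $(b,\dots,b)$ for some $b$, and $\delta(f^*F)=0$.

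By Proposition \ref{free}, $M(F)$ is free, and its generators have a single degree. So $F$ is associated with a $GL(k_i)$-module on which the center acts by scalars. Thus the frame bundle of $\PP(F)$ is induced from $P$ by a homomorphism $\rho_i:PGL(k_i)\to PGL(k_{i+1})$. By full faithfulness, $W_i\simeq W_{i+1}\circ\rho_i$.

It follows that $\rho_i$ has finite kernel. The bounded sequence $k_i$ is therefore nondecreasing, and $\rho_i$ is an isogeny for $i\gg0$. For such $i$, the order of the kernel of the action on $W_i$ is $\deg\rho_i$ times the corresponding order for $W_{i+1}$. So almost all $\rho_i$ are isomorphisms.
\end{proof}

\begin{theorem}\label{C}
Let $\XX$ be a twisted ind-Grassmannian over an algebraically closed field of any characteristic. If $\XX$ has level $k$, then $W\mapsto\mathbf P\times^{PGL(k)}W$ is an equivalence between finite-dimensional $PGL(k)$-modules and vector bundles on $\XX$. If $\XX$ has no level, then every vector bundle on $\XX$ is trivial.
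\end{theorem}

\begin{proof}
Let $\EE$ be a bundle on $\XX$. Theorem \ref{B} gives an exhaustion by presented sub-Grassmannians $Y_i\subset X_{s_i}$ such that $M(\EE|_{Y_i})$ is free. The inclusion of a sub-Grassmannian has degree 1. So for fixed $j$ the degree of $Y_j\to Y_i$ tends to infinity with $i$. All these degrees divide $c_1(\EE|_{Y_j})$, which is therefore zero.

Suppose that the canonical filtration of $\EE|_{Y_i}$ has more than one step. Its first subbundle then has positive $c_1$. The degree of this subbundle on a fixed line in $Y_1$ is at least $\deg(Y_1\to Y_i)$. This is impossible for $i\gg0$, since the degrees of subbundles of a fixed bundle on $\PP^1$ are bounded above. Hence for $i\gg0$ all generators have degree zero, that is,
\begin{equation}\label{assoc}
\EE|_{Y_i}\simeq W_i(S)\quad\text{for a $PGL(k_i)$-module }W_i .
\end{equation}
If $\EE$ is trivial on every $Y_i$, then restriction of global sections is bijective and $\EE$ is trivial. Otherwise $W_i$ is nontrivial for $i\gg0$, and $\XX$ has a level by Lemma \ref{chain}.

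Now let $\XX$ have level $k$, with corresponding exhaustion $(Y_i')$. The functor is fully faithful because it is so on each $Y_i'$. Let $\EE_0$ be the bundle associated with the adjoint module $\mathfrak{gl}(k)$, and let $\EE$ be arbitrary. Choose an exhaustion $(Y_i)$ on which \eqref{assoc} holds for $\EE\oplus\EE_0$. By full faithfulness it holds for both summands.

Form a chain whose members are taken alternately from $(Y_i)$ and $(Y_i')$, and apply Lemma \ref{chain} to $\EE_0$. Almost all embeddings in this chain identify the bundles $P$. Hence $\EE|_{Y_i'}$ is associated with $\mathbf P|_{Y_i'}$ for all $i$. By full faithfulness the transition isomorphisms of $\EE$ come from isomorphisms of modules. So $\EE$ is associated with $\mathbf P$.
\end{proof}

\section{The case $\rk\EE=2$}

We denote by $\Fr$ the absolute Frobenius morphism.

\begin{theorem}\label{D}
\begin{itemize}
\item[(i)] Let $\operatorname{char}K\ne2$, and let $\XX$ be as in Theorem \ref{B}, with $\Pic\XX=0$. Then every rank 2 bundle on $\XX$ is trivial. This applies in particular to all twisted ind-Grassmannians.
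\item[(ii)] Let $\operatorname{char}K=2$. A twisted ind-Grassmannian carries a nontrivial rank 2 bundle if and only if it has level 2. On the corresponding exhaustion by Grassmannians $G(2;n_i)$, these bundles are exactly
\[
(\Fr^e)^*S\otimes\OO(2^{e-1}),\qquad e\ge1 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
An irreducible two-dimensional $H$-module $W$ is nontrivial on exactly one factor $SL(k_\nu)$, and for this factor $k_\nu=2$. By Steinberg's tensor product theorem, the restriction of $W$ to it is the $e$-th Frobenius twist of the standard module for some $e\ge0$. In characteristic zero only $e=0$ occurs. Thus $W(S)\simeq(\Fr^e)^*S_\nu\otimes L$ for a line bundle $L$. The determinant of this bundle can be trivial only if $\operatorname{char}K=2$ and $e\ge1$.

(i) Let $(Y_i)$ be an exhaustion on which $\EE$ is of tautological type. Since $\det\EE$ is trivial, the preceding remark shows that $\EE|_{Y_i}$ is an extension of line bundles. Line bundles on a product of Grassmannians of dimension at least 2 have no first cohomology, so $\EE|_{Y_i}\simeq L_i\oplus L_i^\vee$. By the Krull--Schmidt theorem we can arrange that $L_{i+1}|_{Y_i}\simeq L_i$. As $\Pic\XX=0$, all $L_i$ are trivial, and so is $\EE$.

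(ii) The group $PGL(k)$ is perfect. So a nontrivial two-dimensional module over it is irreducible and has trivial determinant. By the same remark $k=2$, and these modules correspond to the bundles listed. The claim follows from Theorem \ref{C}.
\end{proof}

We close with the ind-Grassmannians $\mathbf G(k,n,S^2)$ and $\mathbf G(k,n,\Lambda^2)$ of \cite{PT1}. They are obtained from $G(k;n)$ by iterating $U\mapsto S^2U$ and $U\mapsto\Lambda^2U$ respectively. Let $k\ge2$ in the first case and $k\ge4$ in the second. If $U_s,U_s'\in X_s$ are the images of two distinct points of $X_1$, then $\dim U_s/(U_s\cap U_s')$ tends to infinity. By the proof of Theorem \ref{C}, a nontrivial bundle of rank $r$ would place both points in sub-Grassmannians $Y_i\subset X_{s_i}$ with $k_i\le r$, where this dimension is at most $r$. So all bundles on these ind-Grassmannians are trivial, in every characteristic. By contrast, $\mathbf G(3,n,\Lambda^2)$ has level 3, because $\Lambda^2S\simeq S^\vee(-1)$ when $\rk S=3$. Its vector bundles correspond to the $PGL(3)$-modules.

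\begin{thebibliography}{PT3}

\bibitem[BV]{BV} W. Barth, A. Van de Ven, A decomposability criterion for algebraic 2-bundles on projective spaces, Invent. Math. 25 (1974), 91--106.

\bibitem[BR]{BR} C. Bertone, M. Roggero, Splitting type, global sections and Chern classes for torsion free sheaves on $\PP^N$, arXiv:0804.2985.

\bibitem[C]{C} I. Coand\u a, A simple proof of Tyurin's Babylonian tower theorem, arXiv:1011.0870.

\bibitem[CT]{CT} I. Coand\u a, G. Trautmann, The splitting criterion of Kempf and the Babylonian tower theorem, Comm. Algebra 34 (2006), 2485--2488.

\bibitem[DP]{DP} J. Donin, I. Penkov, Finite rank vector bundles on inductive limits of Grassmannians, Int. Math. Res. Not. (2003), no. 34, 1871--1887.

\bibitem[EF]{EF} G. Elencwajg, O. Forster, Bounding cohomology groups of vector bundles on $\PP_n$, Math. Ann. 246 (1980), 251--270.

\bibitem[EL]{EL} G. Ellingsrud, M. Lehn, Irreducibility of the punctual quotient scheme of a surface, Ark. Mat. 37 (1999), 245--254.

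\bibitem[Fl]{Fl} H. Flenner, Babylonian tower theorems on the punctured spectrum, Math. Ann. 271 (1985), 153--160.

\bibitem[Ha]{Ha} M. Halic, Vector bundles on projective varieties whose restriction to ample subvarieties split, arXiv:1401.4732.

\bibitem[PT1]{PT1} I. Penkov, A. S. Tikhomirov, Rank 2 vector bundles on ind-Grassmannians, in: Algebra, Arithmetic, and Geometry: in honor of Yu. I. Manin, Birkh\"auser, 2009; arXiv:0710.0905.

\bibitem[PT2]{PT2} I. Penkov, A. S. Tikhomirov, Triviality of vector bundles on twisted ind-Grassmannians, Sb. Math. 202 (2011), 61--99.

\bibitem[PT3]{PT3} I. Penkov, A. S. Tikhomirov, On the Barth--Van de Ven--Tyurin--Sato theorem, Sb. Math. 206 (2015), 814--848.

\bibitem[Sa]{Sa} E. Sato, On the decomposability of infinitely extendable vector bundles on projective spaces and Grassmann varieties, J. Math. Kyoto Univ. 17 (1977), 127--150.

\bibitem[Sa2]{Sa2} E. Sato, On infinitely extendable vector bundles on $G/P$, J. Math. Kyoto Univ. 19 (1979), 171--189.

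\bibitem[Sh]{Sh} I. R. Shafarevich, Basic Algebraic Geometry 1, 2nd ed., Springer, 1994.

\bibitem[T]{T} A. N. Tyurin, Finite dimensional vector bundles over infinite varieties, Math. USSR Izv. 10 (1976), 1187--1204.

\end{thebibliography}

\end{document}
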